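# Saturation field and shell structure of polarized Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational states show when a Fermi sea must accept atoms of the opposite spin, but not when it must refuse them. We prove a bound of the second kind, for any scattering length and any number of minority atoms. At unitarity the gas is fully polarized whenever $\mu_\downarrow/\mu_\uparrow<-1$. The bound is asymptotically exact in the BCS limit and accurate to 9% in the BEC limit. We also prove that the local density approximation holds in every mesoscopic region of a trap. The partially polarized shell and fully polarized rim of a unitary cloud then follow from the Hamiltonian alone.

## 1. Introduction

The competition between pairing and spin polarization goes back to Clogston and Chandrasekhar. Cold atoms made it directly visible: a trapped Fermi gas with unequal populations arranges itself into a paired core, a partially polarized shell and a fully polarized rim.

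The accepted explanation is reviewed by Chevy and Mora [1]. At unitarity, a trial state for one impurity gives an energy $AE_F$ with $A\le-0.6$. Comparison with the measured or simulated energy of the balanced gas shows that an intermediate phase exists, and the local density approximation (LDA) turns this phase into a shell.

This argument locates the boundary of the fully polarized phase from one side only. A better impurity state, a cluster of impurities or a dense phase could appear much earlier. The LDA is moreover an assumption. We address both points, for equal masses and zero temperature. Section 4 bounds the phase boundary from the other side throughout the BEC-BCS crossover, and Section 5 proves a local form of the LDA.

## 2. Earlier work

The thermodynamic argument is due to Chevy [2] and to Bulgac and Forbes [3]. Trial states with one and two particle-hole pairs give $A\le-0.6066$ and $A\le-0.6156$ [2,4]. Molecular trial states play the same role on the BEC side [5].

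Lower bounds are scarcer. Moser and Seiringer [6] showed that one impurity lowers the energy by an amount bounded in terms of the density and the scattering length $a$, with an unspecified constant. For arbitrary populations, Goto [7] recently proved that the energy is nonnegative at unitarity and that, for $a>0$,

$$E(N_\uparrow,N_\downarrow)\ge-2E_b\,\frac{N_\uparrow N_\downarrow}{N_\uparrow+N_\downarrow},\tag{1}$$

where $E_b$ is the dimer binding energy. This is exact for equal populations. It does not retain the energy of the Fermi sea, however, and at large polarization it allows each minority atom twice the binding energy of a dimer. We shall retain the Fermi energy exactly and replace this factor 2 by 1.085.

## 3. Contact interactions

### 3.1. The model.

We set $\hbar^2/2m=1$, so that $E_b=2/a^2$. As in [7,8], the contact interaction is defined on a cubic lattice of spacing $b\to0$. We write $\int dx=b^3\sum_x$, and $\int_k$ for the Brillouin zone integral with measure $d^3k/(2\pi)^3$. With $\psi$ and $\phi$ the spin up and spin down fields,

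$$H=\sum_{k,\sigma}e_kn_{k\sigma}-U\int dx\,n_\uparrow(x)n_\downarrow(x),\qquad \frac1U=\int_k\frac1{2e_k}-\frac1{8\pi a},$$

where $e_k=2b^{-2}\sum_{j=1}^3(1-\cos k_jb)$. For real $f$ we write $\psi(f)=\int f\psi$, an operator of norm $\|f\|$.

The pressure $P(\mu_\uparrow,\mu_\downarrow)$ is minus the ground state energy density of $K=H-\sum_\sigma\mu_\sigma N_\sigma$. It is convex, and at fixed $b$ it does not depend on boundary conditions. We denote by $P_0$ the pressure of a one-component ideal gas. The positive constants $c$ and $C$, and those implied by $\lesssim$, are independent of $b$ for small $b$.

### 3.2. A bound on the interaction energy.

For $\beta\ge0$, let

$$\kappa(\varepsilon)=\big(\sqrt{\varepsilon+\beta}+\sqrt\varepsilon\,\big)^{-2}.$$

We work in a periodic box, where $\int_k$ stands for the corresponding Riemann sum.

*If $\varepsilon_\uparrow(k),\varepsilon_\downarrow(k)\ge0$ satisfy $U\int_k[\kappa(\varepsilon_\uparrow)+\kappa(\varepsilon_\downarrow)]\le1$, then, for all atom numbers,*

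$$U\int dx\,n_\uparrow n_\downarrow\le\sum_k\big[\varepsilon_\uparrow n_{k\uparrow}+(\varepsilon_\downarrow+\beta)\,n_{k\downarrow}\big].\tag{2}$$

Both sides commute with translations, so it suffices to test a normalized momentum eigenstate $\Psi$. Its one-body density matrices $\gamma_\sigma$ are diagonal in $k$. Put $\Phi=\phi(0)\psi(0)\Psi$ and $\Delta=U\|\Phi\|$. The left side of (2), per unit volume, is $\Delta^2/U$. We may assume $\Delta>0$ and define

$$F(y,z)=\frac{\langle\Phi,\phi(z)\psi(y)\Psi\rangle}{\Delta\|\Phi\|},\qquad F(0,0)=\frac1U .$$

Smearing one field with a normalized function gives an operator of norm one. The Cauchy-Schwarz inequality therefore yields

$$FF^\dagger\le\gamma_\uparrow/\Delta^2,\qquad F^\dagger F\le\gamma_\downarrow^{T}/\Delta^2 .$$

Now introduce

$$f_\uparrow(t)=\sqrt{t+\beta^2t^2/4}-\frac{\beta t}2,\qquad f_\downarrow(t)=\sqrt{t+\beta^2t^2/4}+\frac{\beta t}2 .$$

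Their product is $t$. Both are operator monotone, meaning that they preserve inequalities between positive matrices. Indeed, $f_\uparrow=(\beta/2+\sqrt{\beta^2/4+1/t})^{-1}$ is built from two inversions and a square root. The first term of $f_\downarrow$ is the geometric mean of $t$ and $1+\beta^2t/4$, and the matrix geometric mean is monotone in both arguments [9].

Let $F(y,z)=\sum_js_ju_j(y)\bar v_j(z)$ be the singular value decomposition. Since $f_\uparrow(s_j^2)f_\downarrow(s_j^2)=s_j^2$,

$$\frac2U\le\sum_j\Big[f_\uparrow(s_j^2)|u_j(0)|^2+f_\downarrow(s_j^2)|v_j(0)|^2\Big]\le\sum_\sigma\int_kf_\sigma\Big(\frac{\langle n_{k\sigma}\rangle}{\Delta^2}\Big).\tag{3}$$

Next, $\sqrt{t(1+\beta^2t/4)}\le\kappa(1+\beta^2t/4)+t/(4\kappa)$, and $(\beta^2\kappa+\kappa^{-1})/4=\varepsilon+\beta/2$. Hence

$$f_\uparrow(t)\le\varepsilon t+\kappa(\varepsilon),\qquad f_\downarrow(t)\le(\varepsilon+\beta)t+\kappa(\varepsilon).$$

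Inserting these in (3) and multiplying by $\Delta^2$ proves (2).

At $\beta=0$, (3) involves $\sqrt{\gamma_\sigma}$, as does Müller's density matrix functional [10]. The asymmetry $\beta>0$ is what allows us to treat a Fermi sea, because $\kappa(0)$ is then finite.

## 4. Phase diagram of the homogeneous gas

### 4.1. A criterion for full polarization.

Define

$$S(\mu)=\int_0^\infty dk\,\Big[\frac14-k^2\kappa\big((k^2-\mu)_+\big)\Big].$$

*Suppose that some $\beta>0$ with $\mu_\downarrow+\beta\le0$ satisfies*

$$S(\mu_\uparrow)+S(\mu_\downarrow+\beta)>\frac\pi{4a}.\tag{4}$$

*Then, for small $b$ and all sufficiently large periodic boxes, the ground state contains no spin down atom. In particular $P=P_0(\mu_\uparrow)$.*

To see this, take $\varepsilon_\uparrow=(e_k-\mu_\uparrow)_+$ and $\varepsilon_\downarrow=e_k-\mu_\downarrow-\beta$. Let the volume tend to infinity, and then $b\to0$. By dominated convergence, $U^{-1}-\int_k[\kappa(\varepsilon_\uparrow)+\kappa(\varepsilon_\downarrow)]$ tends to $(2\pi^2)^{-1}$ times the difference of the two sides of (4). Thus (2) applies and gives

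$$K\ge-\sum_k(\mu_\uparrow-e_k)_+ ,$$

which is the energy of the ideal Fermi sea. By continuity the criterion also holds at a slightly larger $\mu_\downarrow$, so any state with $N_\downarrow>0$ has a strictly higher energy.

Two values of $S$ are elementary. By scaling we may take $\beta=1$. For large $\Lambda$,

$$\int_0^\Lambda k^2\big(\sqrt{k^2+1}-k\big)^2dk=\frac\Lambda4-\frac4{15}+o(1),$$

$$\frac13+\int_1^\Lambda k^2\big(k-\sqrt{k^2-1}\big)^2dk=\frac\Lambda4+\frac4{15}+o(1).$$

Here we used the primitive $(k^2\pm1)^{5/2}/5\mp(k^2\pm1)^{3/2}/3$ of $k^3\sqrt{k^2\pm1}$. Therefore

$$S(0)=\frac4{15}\sqrt\beta,\qquad S(\beta)=-\frac4{15}\sqrt\beta.\tag{5}$$

### 4.2. Unitarity and the polaron energy.

Take $1/a=0$ and $\beta=\mu_\uparrow>0$. The two values in (5) cancel, and $S$ is strictly decreasing. It follows that

$$\boxed{\ \text{the unitary gas is fully polarized for }\ \eta=\mu_\downarrow/\mu_\uparrow<-1.\ }\tag{6}$$

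This excludes polarons, molecules, larger clusters, modulated superfluids and phase separation alike. For one impurity it completes the variational result of [4] into a two-sided bound,

$$-1\le A\le-0.6156 .$$

A Legendre transform along $\mu_\downarrow=-\mu_\uparrow$ also shows that the unitary gas has at least the energy density of an ideal gas of its excess atoms, $\frac35(6\pi^2)^{2/3}|n_\uparrow-n_\downarrow|^{5/3}$.

### 4.3. The partially polarized phase.

For use in a trap, we now repeat the argument of [1–3] at finite impurity density and without numerical input. We set $\mu_\uparrow=1$.

First we bound the pressure of the balanced gas. Apply (2) with $\beta=0$ and $\varepsilon_\sigma=\max(e_k,k_0^2)-\mu$, where $\mu=z^2k_0^2$. Its hypothesis holds for small $b$ if

$$\frac1{3(1-z^2)}+z\,\mathrm{artanh}\,z<1 .$$

At $z=0.62$ the left side is $0.991$. Since $n_{k\sigma}\le1$, we obtain $P(\mu,\mu)\le2P_0(\mu/0.3844)$. In particular,

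$$P(\mu,\mu)\le0.99\,P_0(1)\qquad\text{for }\mu\le0.29.\tag{7}$$

Next we construct a dressed impurity that perturbs the Fermi sea only in a bounded region. It is a Slater determinant in the frame of the impurity, as in [11]. Let $v$ be real, even and normalized, let $v_y$ be its translate, and let $\chi\ge0$ be normalized. The operator

$$Z=\int dy\,\chi(y)\,\phi^\dagger(y)\,\big[1-2\psi^\dagger(v_y)\psi(v_y)\big]$$

is an isometry on states without spin down atoms, because the bracket is unitary.

Split $v=v_<+v_>$ at the Fermi surface and put $p=\|v_<\|^2$. On the Fermi sea, of density $n_0$, the bracket acts as $1-2p-2\psi^\dagger(v_>)\psi(v_<)$. The resulting density at the impurity is $n_0-4v(0)v_<(0)+4pv(0)^2$. Using $e_{k-q}+e_{k+q}\le2e_k+2e_q$ for the recoil, we find that $Z$ changes $\langle H\rangle$ by at most $E(v)+\|\nabla\chi\|^2$, with

$$E(v)=8p\,\|\nabla v_>\|^2-4pUv(0)^2+4Uv(0)v_<(0).$$

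Choose $v_k=c_1/(2e_k+\lambda)$ above the Fermi surface and $v_k=-c_2$ below it, with $c_1,c_2>0$. Put $X=1-2p$ and $Y=2c_1\sqrt p$. As $b\to0$,

$$E(v)+\lambda\to\lambda X^2-2\sqrt{n_0}\,XY+JY^2,\qquad J=\frac{1+\sqrt{\lambda/2}\,\arctan\sqrt{\lambda/2}}{4\pi^2}.$$

The ratio $Y/X$ takes every positive value as $p$ ranges over $(0,1/2)$. The limit can thus be made negative if $\lambda J<n_0=1/(6\pi^2)$. This holds at $\lambda=0.53$, where $4\pi^2\lambda J=0.660$.

We may multiply $v$ by a wide even cutoff $\zeta$, with $\zeta(0)=1$, and normalize it again. Indeed, for $h=-2\nabla^2-U\delta$ one has $\langle\zeta v,h\zeta v\rangle=\langle\zeta^2v,hv\rangle+O(\|\nabla\zeta\|_\infty^2)$, and $hv$ is a multiple of $\delta$ plus a function bounded in $L^2$. The other terms of $E(v)$ involve only $v_<$ and the bounded number $Uv(0)$. Since $v_k$ converges in $L^2$ as $b\to0$, the error is small uniformly in $b$.

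Hence $E(v)+\|\nabla\chi\|^2\le-0.53-c$ for some $v$ and $\chi$ of bounded support. Apply translates of $Z$ in a periodic array of separated regions. Each local term of $H$ meets at most one region, so the energy changes add exactly. This gives

$$P(1,\eta)\ge P_0(1)+c\qquad\text{for }\eta\ge-0.53.\tag{8}$$

By convexity, equilibrium densities $n=(n_\uparrow,n_\downarrow)$ satisfy

$$\nu\cdot n\le P(\mu+\nu)-P(\mu)\qquad\text{for all }\nu.\tag{9}$$

Let $-0.53\le\eta\le-0.42$. The choice $\nu=(0,-1)$, with (6) and (8), gives $n_\downarrow\ge c$. The choice $\nu=\frac{1-\eta}2(-1,1)$, with (7), gives $n_\uparrow-n_\downarrow\ge c$. The gas is therefore partially polarized throughout this interval.

### 4.4. Away from unitarity.

Let $\mu_s$ be the value of $\mu_\downarrow$ at which minority atoms first enter a Fermi sea with $\mu_\uparrow=E_F=k_F^2$. We use (4) with $\beta=-\mu_\downarrow$.

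On the BCS side, $\kappa(\varepsilon)\le1/(4\varepsilon+\beta)$ gives $S(1)\ge-1/(3\beta)-C\ln(1/\beta)$ for small $\beta$. The criterion then matches the variational bound [1,2] at leading order:

$$\mu_s=\frac4{3\pi}k_Fa\,E_F\,\big(1+o(1)\big),\qquad k_Fa\to0^- .$$

On the BEC side, first take $\mu_\uparrow=0$. By (5), the criterion reads $\frac8{15}\sqrt\beta>\pi/(4a)$ and implies $H+\beta N_\downarrow\ge0$. In free space and in the zero-range limit we obtain, for all populations,

$$\boxed{\ E(N_\uparrow,N_\downarrow)\ge-\frac12\Big(\frac{15\pi}{32}\Big)^2E_b\,\min(N_\uparrow,N_\downarrow).\ }\tag{10}$$

The coefficient is $1.0843\ldots$, whereas separated atoms and dimers give 1. No cluster of any size can therefore gain more than $0.085E_b$ per minority atom over its constituents. Equation (10) improves (1) whenever the population ratio is at least 1.19. Equation (1) itself follows from the limit $\beta\to0$ of (4), in which $S(\mu)=\pi\sqrt{-\mu}/8$ for $\mu<0$.

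By continuity in $\mu_\uparrow$, and with the molecular trial state [5] for the opposite inequality,

$$1-o(1)\le-\mu_s/E_b\le1.085,\qquad k_Fa\to0^+ .$$

## 5. Density profiles in a trap

### 5.1. Local equilibrium and the shell structure.

Consider a finite container of any shape, and let

$$K=H-\sum_\sigma\int dx\,\mu_\sigma(x)n_\sigma(x)$$

have ground state energy $E_0$. We choose the unit of length so that $\mu_\sigma(x)\le1$ everywhere and $1/a\le1/2$.

Let $Q$ be a cube of side $L\ge100$ inside the container, with chemical potentials $\mu=(\mu_\uparrow,\mu_\downarrow)$ at its center. Assume that $|\mu_\sigma(x)-\mu_\sigma|\le\theta\le1$ within distance 10 of $Q$. Let $\chi$ be the average of the indicator functions of the concentric cubes with sides between $L/2$ and $L$. One measurement of the atomic positions gives the coarse-grained densities $\bar n_\sigma=\int\chi n_\sigma/\int\chi$.

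*In every ground state of $K$, for $|\nu_\sigma|\le1$ and $0<s\le1$,*

$$\boxed{\ \mathrm{Prob}\Big[\nu\cdot\bar n>P(\mu+\nu)-P(\mu)+C\Big(\theta+\frac1L\Big)+s\Big]\le e^{-cs^{3/2}L^4}.\ }\tag{11}$$

*The constants do not depend on the container, the trap, the atom number or $b$.*

The measured densities thus obey the equilibrium condition (9) up to a small error. Where $P$ is differentiable they approach $\partial P/\partial\mu_\sigma$, which is the LDA. At a first order transition they approach the set of mixtures of the coexisting phases.

At unitarity, fix local values $\mu_\uparrow>0$ and $\eta$, and let $\theta+1/L$ be small enough. The following statements then hold with probability at least $1-2e^{-cL^4}$, with constants depending on these local values.

- If $-0.53\le\eta\le-0.42$, then $c\le\bar n_\downarrow\le\bar n_\uparrow-c$. This uses the two choices of $\nu$ in Section 4.3.
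- If $\eta<-1$, then $\bar n_\downarrow$ is below any tolerance fixed in advance. This uses (6) and $\nu=(0,\nu_\downarrow)$ with $\nu_\downarrow>0$ small.

In a spin-independent trap with $\mu_\uparrow>\mu_\downarrow$, $\eta$ decreases from the center to $-\infty$ at the edge. A large cloud in a smooth trap with central value $-0.53\le\eta<1$ therefore has a partially polarized shell and a fully polarized rim. The aspect ratio plays no role, provided the potential varies slowly on the interparticle scale.

To prove (11), we remove the atoms from $Q$ and replace them by a homogeneous ground state. The obstacle is that separating two atoms in contact costs an energy that diverges as $b\to0$. Contact pairs must be kept together, and this requires control of the configurations in which a third atom is close.

### 5.2. Close encounters of three atoms.

Let $\rho_i$ be the smaller of 1 and the distance from atom $i$ to its second nearest neighbor, regardless of spin. Put $W(\Omega)=\sum_{x_i\in\Omega}1/\rho_i$, and write $W$ for the sum over all atoms. With $N=N_\uparrow+N_\downarrow$, we show that

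$$W\le C\,(H+2N).\tag{12}$$

**A sum of squares.** Let $\epsilon=1-\nabla^2$, and let $g_t$ be the kernel of $e^{-t\epsilon}$. A subscript $x$ denotes translation to $x$. We use the standard heat kernel estimates

$$\|g_t\|\lesssim e^{-t}t^{-3/4},\qquad\int|z|^2g_t\lesssim t,\qquad\int|g_{y,t}-g_t|\lesssim\min\big(1,|y|/\sqrt t\big),$$

as well as $g_t(0)\asymp e^{-t}t^{-3/2}$ for $t\ge b^2$.

Let $H_*$ have the coupling $U_*$ defined by $1/U_*=\int_0^\infty\|g_t\|^2dt$. Its scattering length tends to 1 as $b\to0$, so $H\ge H_*$. Define $D_x=U_*\phi(x)\psi(x)$ and

$$\alpha_{x,t}=\psi(\epsilon g_{x,t})-\tfrac12\phi^\dagger(g_{x,t})D_x,\qquad\alpha'_{x,t}=\phi(\epsilon g_{x,t})+\tfrac12\psi^\dagger(g_{x,t})D_x .$$

For a fixed vector $\Psi$ on the infinite lattice, write $\|O\|_\Psi^2=\int dx\,\|O_x\Psi\|^2$. Then

$$\langle H_*+N\rangle=\int_0^\infty\!dt\,\Big[2\|\alpha_t\|_\Psi^2+2\|\alpha'_t\|_\Psi^2+\tfrac12\|\psi(g_t)D\|_\Psi^2+\tfrac12\|\phi(g_t)D\|_\Psi^2\Big].\tag{13}$$

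To check this, expand the squares. The one-body terms give $\sum(e_k+1)n_{k\sigma}$. The cross terms are a total derivative in $t$ and give $-2\int D^\dagger D/U_*$. The rest gives $\int D^\dagger D/U_*$ by anticommutation. Identity (13) refines the lattice stability bound of [7]. We scale $\Psi$ so that $\langle H_*+2N\rangle=1$.

**Regularity of the pair field.** For $b\le r\le1$ and a fixed bounded weight $w$ with compact support in $[1,\infty)$, put

$$G_w=r^{-1/2}\int dt\,w(t/r^2)\,g_t .$$

Then $\|G_w\|\lesssim1$, and $r^2\epsilon G_w=G_{w'}$ for smooth $w$.

Choose a smooth nonzero $w\ge0$ supported in $[1,2]$. Let $p=G_w$ and $q=G_{w(\cdot/B)}$, and set $p'=r^2\epsilon p$, $q'=r^2\epsilon q$. For a large constant $B$, the estimate of $g_t(0)$ gives $\|p\|\asymp\|q\|\asymp1$ and $\langle p,q\rangle\le\frac12\|p\|\|q\|$. Also $\langle p,p'\rangle\asymp1$, because the Fourier transform of $p$ is $O(r^{3/2})$ and so has little weight at $|k|\le c/r$. Finally $\|p_y-p\|\lesssim|y|/r$.

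Write $\approx$ for equality up to $O(r^{5/2})$ in $\|\cdot\|_\Psi$. This relation survives multiplication on the left by operators of bounded norm. With $\tilde D=r^2D/2$, (13) implies

$$\psi(p'_x)\approx\phi^\dagger(p_x)\tilde D_x,\qquad\phi(p'_x)\approx-\psi^\dagger(p_x)\tilde D_x,$$

and likewise for $q$. It also gives $\psi(G_{w,x})\tilde D_x\approx\phi(G_{w,x})\tilde D_x\approx0$ for every weight.

Let $z=x+y$ with $|y|\le cr$, and put $V=\psi(p'_x)\tilde D_z$. Since $\phi^\dagger(p_x)^2=0$,

$$0\approx\psi(q'_z)\phi^\dagger(p_x)\psi(p'_x)=\phi^\dagger(p_x)\psi(p'_x)\psi(q'_z)\approx-\phi^\dagger(p_x)\phi^\dagger(q_z)V .$$

We also have $\phi(p_z)V\approx\phi(q_z)V\approx0$. Multiply by $\phi(q_z)\phi(p_z)$ and move the annihilators to the right. This leaves

$$\big(\langle p_z,p_x\rangle\|q\|^2-\langle p,q\rangle\langle q_z,p_x\rangle\big)V\approx0 .$$

The coefficient is bounded below for small $c$, so $V\approx0$. Exchanging the spins gives $\phi(p'_z)\tilde D_x\approx0$. We can now evaluate $\phi(p'_z)\psi(p'_x)$ in both orders:

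$$\langle p'_z,p_x\rangle\tilde D_x\approx\phi(p'_z)\psi(p'_x)\approx\langle p'_x,p_z\rangle\tilde D_z.\tag{14}$$

The two coefficients are equal and bounded below. Taking $r=1$ and $y=0$ gives $\|D\|_\Psi\lesssim1$. Taking $r=|y|/c$ for small $y$ then gives, for all $y$,

$$\|D_{x+y}-D_x\|_\Psi\lesssim|y|^{1/2}.\tag{15}$$

**Regularity of the atomic field.** Define $\mathcal A_x=2\int dt\,dz\,g_t(z)\alpha_{x+z,t}$, so that

$$\psi(x)=\mathcal A_x+\int dt\,dz\,g_t(z)\,\phi^\dagger(g_{x+z,t})D_{x+z}.$$

The Cauchy-Schwarz inequality in momentum space and (13) give $\|\epsilon^{1/2}\mathcal A\|_\Psi\le1$.

Let $O_x$ have bounded norm and commute or anticommute with $\phi^\dagger$. By (15), the second term contributes to $\|O_x[\psi(x+y)-\psi(x)]\|_\Psi$ at most

$$C\int dt\,e^{-t}t^{-3/4}\int dz\,|g_t(z-y)-g_t(z)|\,\big(\|OD\|_\Psi+|z|^{1/2}\big).$$

By Hölder's inequality, the $z$ integral containing $|z|^{1/2}$ is at most $C\min(1,|y|/\sqrt t)^{3/4}(|y|^2+t)^{1/4}$. Integration over $t$ gives

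$$\|O_x[\psi(x+y)-\psi(x)]\|_\Psi\lesssim|y|^{1/2}\|OD\|_\Psi+|y|^{3/4}.\tag{16}$$

**Counting close atoms.** For $w\ge0$, averaging over $y$ with the probability density $G_w/\int G_w$ replaces $\psi(x+y)$ by $\psi(G_{w,x})/\int G_w$, where $\int G_w\asymp r^{3/2}$.

First take $O=\psi(G_w)$. Its square vanishes and $\|OD\|_\Psi\lesssim r^{1/2}$. Equation (16) and its average give $\|O_x\psi(x+y)\|_\Psi\lesssim r^{3/4}$ for $|y|\le r$.

Let $\Pi_x$ project on configurations with a spin up atom within distance $r$ of $x$. It is bounded by the number of such atoms, so $\|\Pi\psi(G_w)\|_\Psi\lesssim r^{9/4}$. This extends to signed weights by linearity. Equation (14) at $y=0$ then gives $\|\Pi D\|_\Psi\lesssim r^{1/4}$. Averaging (16) with $O=\Pi$ finally gives

$$\|\Pi\psi\|_\Psi^2\lesssim r^{3/2}.$$

The left side counts the spin up atoms that have another within distance $r$. The same bound holds for spin down.

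An atom with $\rho_i\le r<1/2$ has either a like-spin neighbor within $2r$, or two opposite-spin neighbors within $r$. If only the latter holds, assign it to one of these two, which has a like-spin neighbor within $2r$. This assignment is injective. Hence $\langle\#\{i:\rho_i\le r\}\rangle\lesssim r^{3/2}$, and a dyadic sum proves (12).

### 5.3. Cutting the cloud.

For a region $\Omega$, let $\Omega^+$ be the set of points within distance 10 of it. We construct isometries $\mathcal J_\tau$, $4\le\tau\le5$, that divide the atoms between two copies of the system. The first copy receives every atom within distance 2 of $\Omega$, and none beyond distance 7. We claim that

$$\int_4^5d\tau\,\mathcal J_\tau^\dagger(K\otimes1+1\otimes K)\mathcal J_\tau\le K+C\,W(\Omega^+\setminus\Omega).\tag{17}$$

The construction adapts localization in Fock space [12] to contact interactions.

In a configuration $X$, put $u_i=(\tau-\mathrm{dist}(x_i,\Omega))/\rho_i$ and make the following independent choices.

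1. Each atom is marked with probability $\sin^2\vartheta_1(u_i)$. Here $\vartheta_1$ is Lipschitz, vanishes for $u\le-1$ and equals $\pi/2$ for $u\ge1$.
2. A spin down atom at distance $d_i$ from the nearest spin up atom copies that atom's outcome with probability $\sin^2\vartheta_2(d_i/\rho_i,u_i)$. Here $\vartheta_2$ is Lipschitz, equals $\pi/2$ when $d_i=0$ and $|u_i|\le1$, and vanishes when $d_i\ge\rho_i/2$ or $|u_i|\ge2$.

Let $\pi_\tau(R|X)$ be the probability that the final marked set is $R$, and define

$$\mathcal J_\tau|X\rangle=\sum_{R\subset X}\pm\sqrt{\pi_\tau(R|X)}\;|R\rangle\otimes|X\setminus R\rangle,$$

with the sign of the fermionic reordering.

Two atoms on one site have the same $u_i$ and are never separated. The diagonal elements of $K$ are thus unchanged. The element for a hop $X\to X'$ of atom $k$ is multiplied by the overlap $\sum_R\sqrt{\pi_\tau(R|X)\pi_\tau(R|X')}$, in which atoms keep their labels. The deviation of this overlap from 1 is at most the sum of the deviations for the individual random choices.

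The choices of atom $i$ are affected only if $|x_i-x_k|\le\rho_i+b\le2\rho_i$. They are also affected only if $|u_i|<2$ before or after the hop, which restricts $\tau$ to a set of measure $O(\rho_i)$. On that set the angles change by $O(b/\rho_i)$, and the deviation is $O(b^2/\rho_i^2)$. The atom being copied can change only if $\rho_i\le4b$, in which case this estimate is trivial. After averaging over $\tau$, atom $i$ therefore contributes $O(b^2/\rho_i)$.

An affected atom has $\rho_i\ge\rho_k/3$, since $|\rho_i-\rho_k|\le|x_i-x_k|$. Those with $r\le\rho_i<2r$ lie within $4r$ of $x_k$, and a set of diameter less than $r$ contains at most two of them. Their number is thus bounded. Summing over dyadic $r$ gives a total deviation $O(b^2/\rho_k)$, which vanishes unless $x_k\in\Omega^+\setminus\Omega$. The hopping elements have modulus $b^{-2}$, so bounding the error matrix by its row sums proves (17).

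### 5.4. From the cut to the local densities.

**Local control of $W$.** For states supported in $M$ unit balls, the same packing argument gives $N\le rW+CM/r^3$ for $r<1$. With $r$ small, (12) then implies $K\ge cW-CM$. The same reasoning bounds $P$ for $\mu_\sigma\le4$, so by convexity $P$ is uniformly Lipschitz for $\mu_\sigma\le3$.

Let $\Omega$ be covered by $M$ unit balls, and let $\Omega_j$ be its neighborhood of width $10j$. Apply (17) to $\Omega_j$, using the preceding bound in the first copy and $K\ge E_0$ in the second:

$$K-E_0\ge(c+C)W(\Omega_j)-CW(\Omega_{j+1})-C'(j+1)^3M .$$

Multiply by $[C/(c+C)]^j$ and sum over $j$, as in the hole-filling method for elliptic equations. The sum telescopes and gives

$$W(\Omega)\le C(K-E_0)+CM.\tag{18}$$

Since $\rho_i\le1$, this also bounds the number of atoms in $\Omega$.

**Energy of a box.** Let $E_Q(\mu)$ be the ground state energy for constant $\mu$ and hard walls around $Q$. Tiling space with such boxes gives

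$$E_Q(\mu)\ge-P(\mu)|Q|.\tag{19}$$

Conversely, for $\mu_\sigma\le1$, divide a large homogeneous box into slabs of thickness $L-20$. Apply (17) to its ground state, with $\Omega$ the union of every second slab. Each copy then occupies separated slabs of thickness at most $L$, whose energies add. By (18), the cost per unit volume is $O(1/L)$. Repeating this in the two other directions gives

$$E_Q(\mu)\le-P(\mu)|Q|+CL^2.\tag{20}$$

**Replacement.** Return to the trap and take $\Omega=Q$ in (17). In the first copy, (19) for a cube of side $L+20$ gives

$$K\ge\nu\cdot(N_\uparrow,N_\downarrow)-P(\mu+\nu)|Q|-C(\theta L^3+L^2).$$

In the second copy $Q$ is empty. We may fill it with a hard-wall ground state of definite atom numbers, and the result has energy at least $E_0$. By (20), in that copy,

$$K\ge E_0+P(\mu)|Q|-C(\theta L^3+L^2).$$

Equation (18), with $M\lesssim L^2$, controls both the cost of the cut and the atoms in the boundary layer. Averaging over the concentric cubes that define $\chi$, we find

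$$Y\le C(K-E_0),\qquad Y=\Big[\nu\cdot\bar n-P(\mu+\nu)+P(\mu)-C\Big(\theta+\frac1L\Big)\Big]\int\chi.\tag{21}$$

**Fluctuations.** We finish with the exponential weight method of Agmon and Herbst. Let $\Psi$ be a normalized ground state, and put

$$\mathcal E(t)=\big\langle e^{tY/2}\Psi,(K-E_0)e^{tY/2}\Psi\big\rangle .$$

Since $(K-E_0)\Psi=0$, this is half the expectation of $[e^{tY/2},[K,e^{tY/2}]]$, to which only hopping contributes. A hop changes $Y$ by $O(b/L)$. For $0\le t\le cL$, (18) therefore gives

$$\mathcal E(t)\lesssim\frac{t^2}{L^2}\big\langle N(Q^+)e^{tY}\big\rangle\lesssim\frac{t^2}{L^2}\Big[\mathcal E(t)+L^3\langle e^{tY}\rangle\Big].$$

For small $c$ the first term on the right can be absorbed. Together with (21), this yields $\langle Ye^{tY}\rangle\le Ct^2L\langle e^{tY}\rangle$, and hence $\langle e^{tY}\rangle\le e^{Ct^3L}$. Markov's inequality with $t=c\sqrt s\,L$ proves (11).

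## 6. Conclusion

The boundary of the fully polarized phase is now enclosed from both sides, with no assumption about the phase that replaces it. The enclosure is sharp in the BCS limit and narrower than 9% in the BEC limit. At unitarity it remains wide, since Monte Carlo calculations place $A$ near the variational end [1]. Equation (11) transfers these results, and any future bound on the pressure, to the ground state of a trapped gas at given chemical potentials.

Several questions are left open. We have not evaluated the constants in (11), so it does not say how large a particular experimental cloud must be. The proofs concern densities, and show neither that the shell is a normal fluid nor that the core is fully paired. Finally, reducing the coefficient in (10) to 1 would establish that the dimer is the only stable cluster at equal masses.
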